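\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathscr L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pb}{{\overline{\mathfrak p}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
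\newcommand{\one}{\mathbf 1}
\newcommand{\rN}{\mathrm N}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cyc}{\varepsilon_{\rm cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}

\title[Katz $p$-adic $L$-functions at trivial zeros]{The derivative formula of Katz $p$-adic $L$-functions at trivial zeros via Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chida and Hsieh used congruences between Hida families to compute the derivative, at a trivial zero, of the cyclotomic Katz $p$-adic $L$-function of a ring class character of an imaginary quadratic field. We give a short proof of their formula, valid for all ray class characters, from the $p$-adic Kronecker limit formula and the norm relations of elliptic units. The main ingredient is a pairing, skew-symmetric by Hilbert's Theorem 90, which allows a wildly ramified character to be traded for a tame one.
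\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CH}, Chida and Hsieh carried the method of \cite{DDP} over to CM congruences and obtained a formula of Gross type for the Katz $p$-adic $L$-functions of imaginary quadratic fields. The aim of this paper is to deduce that formula from the Kronecker limit formula by class field theory. Let $K$ be an imaginary quadratic field of class number $h$, and let $p>2$ be a prime which splits in $K$. Fix $\iota_p\colon\C\simeq\C_p$ and write $p\cO_K=\fp\pb$, with $\fp$ induced by $\iota_p$. Let $\chi$ be a ray class character of $K$ whose conductor $\ff$ is prime to $p$. Let $L_{p,\ff\pb^\infty}$ be the two-variable Katz $p$-adic $L$-function, normalized as in \cite[II.4.16]{dS}, and let $\cyc$ be the cyclotomic character with values in $1+p\Z_p$. The cyclotomic $p$-adic $L$-function of \cite[\S3.3]{CH} is
\[L_p(s,\chi)=\cyc^s(\sigma_\delta)\cdot L_{p,\ff\pb^\infty}(\chi\cyc^s)\qquad(s\in\Z_p),\]
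where $\sigma_\delta$ is a fixed Galois element which will play no role. Throughout the paper we assume that
\begin{equation}\label{E:hyp}\chi\neq\one\quad\text{and}\quad\chi(\pb)=1.\end{equation}
The Euler factor at $\pb$ then forces $L_p(0,\chi)=0$.

We recall the $\sL$-invariant. For a non-zero algebraic number $x\in\C$, put
\[\log_\fp x=\log_p\iota_p(x),\qquad \log_\pb x=\log_p\iota_p(\overline x),\qquad \ord_\pb x=\ord_p\iota_p(\overline x).\]
Let $H=K(\ff)$, and let $U$ be the $\chi$-eigenspace of $\cO_{H,\pb}^\times\otimes\C_p$, where $\cO_{H,\pb}^\times$ is the group of $\pb$-units. The three maps above define linear forms on $U$. By Dirichlet's theorem $U$ is a plane, and the kernel of $\ord_\pb$ is the line $U_0=U\cap(\cO_H^\times\otimes\C_p)$. By the Baker--Brumer theorem \cite{Br}, neither $\log_\fp$ nor $\log_\pb$ vanishes on $U_0$. Hence the kernel of $\log_\fp$ on $U$ is spanned by an element $u_\chi\notin U_0$, and one sets
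\begin{equation}\label{E:Linv}\sL(\chi)=-\frac{\log_\pb u_\chi}{\ord_\pb u_\chi}.\end{equation}
Let $\varphi_\ff$ be Robert's unit (see \S\ref{SS:KLF} for its normalization), put $\mathfrak e_\chi=\sum_{\sigma\in\Gal(H/K)}\sigma\varphi_\ff\otimes\chi^{-1}(\sigma)$, and let $w_\ff$ be the number of roots of unity of $K$ congruent to $1$ modulo $\ff$. The following is \cite[Conjecture 1]{CH}.

\begin{conj}\label{conj}
Under \eqref{E:hyp},
\[L_p'(0,\chi)=\frac{-1}{12w_\ff}\Bigl(1-\frac{\chi(\fp)^{-1}}{p}\Bigr)\log_\fp\mathfrak e_\chi\cdot\sL(\chi).\]
\end{conj}

B\"uy\"ukboduk and Sakamoto \cite{BS} proved the formula when $p$ divides neither $h$ nor the order of $\chi$. The main theorem of \cite{CH} proves it when $\chi$ is a ring class character and $\ff$ is prime to the discriminant of $K$. Our proof needs none of these restrictions.

\begin{thma}
Conjecture \ref{conj} holds for every ray class character $\chi$ of conductor prime to $p$ which satisfies \eqref{E:hyp}.
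\end{thma}

The proof in \cite{CH} combines a $p$-adic Rankin--Selberg computation, Hecke eigensystems to first order, and Ribet's construction of cohomology classes. The closest work to ours is \cite{BS}, which, like the earlier \cite{Bu}, relates the derivative to a derived unit. Such units were introduced by Solomon \cite{So} for cyclotomic fields and by Bley \cite{Bl} in the elliptic case. The difficulty in this approach is to compute their valuations. In \cite{So}, \cite{Bl} and \cite{BlH} this is done with Coleman power series. The result enters \cite{BS}, together with Coleman maps and Iwasawa cohomology, in the form of the Iwasawa-theoretic Mazur--Rubin--Sano conjecture. That conjecture has been proved for elliptic units in general by Bullach and Hofer \cite{BuH}.

Our contribution is a direct computation of this valuation from the norm relations. With it the whole proof takes place in the multiplicative groups of number fields, and no result of the papers just mentioned is assumed. Apart from textbook algebraic number theory and the Baker--Brumer theorem, we use only the five facts from \cite{dS} stated in \S\ref{S:Katz}. Since elliptic units are essential here, the argument does not replace the method of CM congruences over general CM fields \cite{BeH}. We now outline the proof.

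\subsection*{Derived elliptic units}
As in \cite{GS} and \cite{CH}, we write the cyclotomic derivative in terms of two partial derivatives. The one in the direction ramified only at $\fp$ is read off from the Euler factor at $\pb$. For the other, let $F$ be the field cut out by $\chi$, and let $\lambda\colon G_K\to\Z_p$ be a non-zero homomorphism unramified outside $\pb$. The elliptic units $u_n$ in the $\pb$-power tower have norm $1$ to $F$. It follows that $\prod_\tau\tau(u_n)^{\lambda(\tau)}$ descends, modulo $p^n$-th powers, to an element $x_n=D_\lambda u_n$ of $F^\times$. The limit formula expresses the second partial derivative through $\log_\fp x_n$. Since $x_n$ is essentially a $\pb$-unit, it is enough to know $\ord_\pb x_n$ and $\log_\pb x_n$.

\subsection*{A skew-symmetric pairing}
Let $[x]$ be the local reciprocity symbol of $x\in F^\times$ at a prime above $\pb$. Hilbert's Theorem 90 exhibits $D_\lambda u$ as a norm from the field cut out by $\lambda$ modulo $p^n$, so that $\lambda([D_\lambda u])=0$. This is one linear relation between $\ord_\pb x_n$ and $\log_\pb x_n$. Its polarization
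\[\lambda([D_\eta u])+\eta([D_\lambda u])=0\]
supplies the other. Take for $\eta$ a Dirichlet character of auxiliary prime conductor $\ell$ with $\eta(\Fr_\pb)=1\in\Z/p^n\Z$. Then $\eta([\,\cdot\,])=\ord_\pb$, and the norm relation at $\pb$ shows that $D_\eta u$ is an ordinary elliptic unit of $F$. This gives $\ord_\pb x_n$. The device is a mirror image of one in \cite[\S4.8]{Ru}, where a $\Z_p$-extension is used to extract a congruence at a tame prime from the norm relations.

\subsection*{Notation and convention}
Number fields are subfields of $\C$, and $K(\fm)$ is the ray class field modulo $\fm$. Reciprocity maps are normalized geometrically, $\Fr_\fb$ is the geometric Frobenius of an ideal $\fb$, and $\psi(\fb)=\psi(\Fr_\fb)$ for a Galois character $\psi$. Thus $\cyc(\fb)=\langle\rN\fb\rangle^{-1}$. We take $\log_pp=0$. Let $\cW$ be the ring generated over $W(\overline{\mathbf F}_p)$ by the values of $\chi$.

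Let $F\subset H$ be the fixed field of $\ker\chi$ and $G=\Gal(F/K)$. By \eqref{E:hyp}, $\pb$ splits completely in $F$. The plane $U$ lies in $\cO_{F,\pb}^\times\otimes\C_p$. For a homomorphism $f\colon F^\times\to\C_p$, put
\[f^\chi(x)=\sum_{\delta\in G}\chi^{-1}(\delta)f(\delta x),\qquad\text{so that}\quad f^\chi(\sigma x)=\chi(\sigma)f^\chi(x).\]

The map $x\mapsto\iota_p(\overline x)$ embeds $F$ in $\Q_p=K_\pb$. For $x\in F^\times$, let $[x]\in\Gal(K^{\rm ab}/F)$ be the image of $x$ under this embedding followed by $\rec_{K_\pb}$. Let $L\supset F$ be a finite abelian extension of $K$. By local class field theory, $[x]$ is trivial on $L$ if $x\in\rN_{L/F}L^\times$, and $[x]$ acts on $L$ as $\Fr_\pb^{\ord_\pb x}$ if $L/K$ is unramified at $\pb$.

\section{Katz $p$-adic $L$-functions and elliptic units}\label{S:Katz}

\subsection{The Kronecker limit formula}\label{SS:KLF}
For an ideal $\fm\neq(1)$ with least positive integer $m$, Robert's invariant $\theta(1,\fm)^m$ lies in $K(\fm)^\times$ \cite[II.2.6]{dS}. We let $\varphi_\fm\in K(\fm)^\times\otimes\Q$ be its $m$-th root. This is the normalization in which the limit formula has the constant used in \cite{CH}. When $\fm=(1)$, the conjugate $\Fr_\fb^{-1}\varphi_\fm$ is to be read, as usual, as the $h$-th root of Siegel's unit $\beta^{-12}\Delta(\fb^{-1})^h/\Delta(\cO_K)^h$, where $\fb^h=(\beta)$.

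Let $\fm$ be either an ideal prime to $\fp$, or such an ideal times $\pb^\infty$. Then $L_{p,\fm}$ is a function of the continuous characters $\psi\colon\Gal(K(\fm\fp^\infty)/K)\to\C_p^\times$, with $\psi=\one$ excluded if $\fm=(1)$. It has the following properties \cite[II.4.12, II.4.16 and Theorem II.5.2]{dS}.
\begin{itemize}
\item[(K1)] If $\fm\ne(1)$, then $L_{p,\fm}(\psi)$ is the integral of $\psi^{-1}$ against a $\cW$-valued measure. If $\fm=(1)$, this is true of $(1-\psi(\sigma))L_{p,\fm}(\psi)$ for each $\sigma$.
\item[(K2)] If $\fm\mid\fm'$, then $L_{p,\fm'}(\psi)=\prod_{\fl\mid\fm',\,\fl\nmid\fm}(1-\psi(\fl))\cdot L_{p,\fm}(\psi)$.
\item[(K3)] If $\fm$ is an ideal and $\psi\ne\one$ is a character of $\Gal(K(\fm)/K)$, then
\[L_{p,\fm}(\psi)=\frac{-E(\psi)}{12w_\fm}\sum_{\sigma\in\Gal(K(\fm)/K)}\psi^{-1}(\sigma)\log_\fp\sigma\varphi_\fm,\qquad E(\psi):=1-\frac{\psi(\fp)^{-1}}{p}.\]
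\end{itemize}
In (K3) the character need not be primitive; enlarging $\fm$ multiplies both sides by the same Euler factors. By (K3), Conjecture \ref{conj} is the identity
\begin{equation}\label{E:goal}L_p'(0,\chi)=\sL(\chi)\cdot L_{p,\ff}(\chi).\end{equation}

\subsection{Elliptic units}
To avoid small moduli, fix two distinct primes $\fr_1,\fr_2\nmid6p\ff$ of $K$ with $\chi(\fr_i)\neq1$, and put $\fg=\ff\fr_1\fr_2$. Then $w_\fg=1$ and $\fg$ is not a prime power. Fix an integral ideal $\fa\neq(1)$ prime to $6p\fg$. For each multiple $\fm$ of $\fg$ prime to $\fa$, the elliptic unit $u_\fm=\Theta(1;\fm,\fa)$ has the following properties \cite[II.2.3--II.2.6]{dS}.
\begin{itemize}
\item[(U1)] It is a unit of $K(\fm)$, and $u_\fm=\varphi_\fm^{\rN\fa-\Fr_\fa^{-1}}$ in $K(\fm)^\times\otimes\Q$.
\item[(U2)] For a prime $\fl\nmid\fa$, the norm of $u_{\fm\fl}$ to $K(\fm)$ is $u_\fm$ if $\fl\mid\fm$, and $u_\fm^{1-\Fr_\fl}$ if $\fl\nmid\fm$.
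\end{itemize}
For $n\ge0$, put
\[M_n=K(\fg\pb^n),\qquad G_n=\Gal(M_n/K),\qquad u_n=u_{\fg\pb^n},\qquad e=\rN_{M_0/F}u_0\in\cO_F^\times.\]
Since $\Fr_\pb$ is trivial on $F$, (U2) gives
\begin{equation}\label{E:norm1}\rN_{M_n/F}u_n=e^{1-\Fr_\pb}=1\qquad(n\geq1).\end{equation}
Put $C(\psi)=-12(\rN\fa-\psi(\fa)^{-1})(1-\psi(\fr_1))(1-\psi(\fr_2))$, and note that $C(\chi)\neq0$. By (K2), (K3) and (U1), every character $\psi\neq\one$ of $\Gal(K(\ff\pb^n)/K)$ satisfies
\begin{equation}\label{E:KLF}C(\psi)L_{p,\ff\pb^n}(\psi)=E(\psi)\sum_{\sigma\in G_n}\psi^{-1}(\sigma)\log_\fp\sigma u_n.\end{equation}
In particular, the case $n=0$ gives
\begin{equation}\label{E:KLF0}C(\chi)L_{p,\ff}(\chi)=E(\chi)\log_\fp^\chi e.\end{equation}

\subsection{The two partial derivatives}
For an idele $z$ of $K$, let $\beta_z$ be a generator of the $h$-th power of the ideal of $z$. For $v\in\{\fp,\pb\}$, the map $z\mapsto h\log_pz_v-\log_v\beta_z$ is trivial on $K^\times$. It therefore defines a continuous homomorphism
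\[\lambda_v\colon\Gal(K^{\rm ab}/K)\to p\Z_p.\]
This homomorphism is unramified outside $v$, and its reduction modulo $p^n$ factors through $\Gal(K(v^n)/K)$. For $\fb$ prime to $p$ we have $(\lambda_\fp+\lambda_\pb)(\Fr_\fb)=-h\log_p\rN\fb$, so $\exp(\lambda_\fp+\lambda_\pb)=\cyc^h$.

Write $\fp^h=(\varpi)$ and put $\sL(\one)=h^{-1}\log_\fp\overline\varpi$. Since $\varpi\overline\varpi=p^h$, we have $\log_\pb\overline\varpi=-h\sL(\one)$. Hence
\begin{equation}\label{E:lambda}\lambda_\fp(\Fr_\pb)=-h\sL(\one),\qquad\lambda_\pb([x])=h\bigl(\log_\pb x+\sL(\one)\ord_\pb x\bigr)\quad(x\in F^\times).\end{equation}
By (K1), the function
\[\cL(s,t)=L_{p,\ff\pb^\infty}\bigl(\chi\exp(s\lambda_\fp+t\lambda_\pb)\bigr)\]
is analytic on $\Z_p^2$. By (K2), \eqref{E:hyp} and \eqref{E:lambda}, for $s$ near $0$,
\[\cL(s,0)=\bigl(1-\exp(-h\sL(\one)s)\bigr)L_{p,\ff}\bigl(\chi\exp(s\lambda_\fp)\bigr).\]
Thus $\cL(0,0)=0$ and
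\begin{equation}\label{E:ds}\partial_s\cL(0,0)=h\sL(\one)\cdot L_{p,\ff}(\chi).\end{equation}
Finally, $L_p(hs,\chi)=\cyc^{hs}(\sigma_\delta)\cL(s,s)$ and $\cL(0,0)=0$, so
\begin{equation}\label{E:sum}hL_p'(0,\chi)=\partial_s\cL(0,0)+\partial_t\cL(0,0).\end{equation}

\section{Derivatives of units of norm one}

\subsection{A skew-symmetric pairing}
Fix $n\geq1$. Let $M\supset F$ be a finite abelian extension of $K$ unramified at $\fp$, and let $u\in\cO_M^\times$ satisfy $\rN_{M/F}u=1$.

\begin{lm}\label{L:90}
Let $\eta\colon\Gal(M/F)\to\Z/p^n\Z$ be a homomorphism, and let $L$ be the fixed field of its kernel. There is a unique class $D_\eta u\in F^\times/(F^\times)^{p^n}$ whose image in $M^\times/(M^\times)^{p^n}$ is
\[\prod_{\tau\in\Gal(M/F)}\tau(u)^{\eta(\tau)}.\]
It satisfies $\eta([D_\eta u])=0$, and its valuation is $0$ modulo $p^n$ at every prime of $F$ unramified in $L$.
\end{lm}

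\begin{proof}
The field $M$ contains no primitive $p$-th root of unity, because it is unramified at $\fp$ and $p>2$. So an element of $M^\times$ whose $p^n$-th power lies in $F$ is fixed by $\Gal(M/F)$. This proves uniqueness.

Write $p^n=dm$ with $m=[L:F]$, and choose a generator $\gamma$ of $\Gal(L/F)$ with $\eta(\gamma)=d$. By Hilbert's Theorem 90, the unit $y=\rN_{M/L}u$ equals $\beta^{1-\gamma}$ for some $\beta\in L^\times$. From $(1-\gamma)\sum_{i=0}^{m-1}i\gamma^i=\sum_{i=0}^{m-1}\gamma^i-m$ we obtain
\[\prod_{i=0}^{m-1}(\gamma^iy)^{id}=\rN_{L/F}(\beta^d)\cdot\beta^{-p^n}.\]
The left side represents the product in the statement, so $D_\eta u$ is the class of $x=\rN_{L/F}(\beta^d)$. As $x$ is a norm from $L$, we have $\eta([x])=0$. As $x\beta^{-p^n}$ is a unit of $L$, the assertion on valuations follows.
\end{proof}

By uniqueness, $D_\eta u$ is a homomorphism in each of $\eta$ and $u$, and $D_\eta(\sigma u)=\sigma D_\eta u$ for $\sigma\in\Gal(M/K)$. For the same reason, $D_\eta u=D_\eta(\rN_{M/M'}u)$ if $\eta$ factors through $\Gal(M'/F)$ for an intermediate field $M'$.

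\begin{cor}\label{C:skew}
For any two homomorphisms $\lambda,\eta\colon\Gal(M/F)\to\Z/p^n\Z$,
\[\lambda([D_\eta u])+\eta([D_\lambda u])=0.\]
\end{cor}

\begin{proof}
The pairing $(\lambda,\eta)\mapsto\lambda([D_\eta u])$ is bilinear, and it vanishes on the diagonal by Lemma \ref{L:90}.
\end{proof}

\subsection{Auxiliary primes}

\begin{lm}\label{L:ell}
For each $n\ge1$ there are infinitely many primes $\ell\equiv1\pmod{p^n}$ such that $p$ is not a $p$-th power modulo $\ell$, and $\ell\cO_K=\fl\overline\fl$ splits with $\chi(\fl)\neq1$ and $\chi(\overline\fl)\neq1$.
\end{lm}

\begin{proof}
Let $F'$ be the complex conjugate of $F$. The field $A=FF'$ is Galois over $\Q$, abelian over $K$, and unramified at $p$. No group is a union of two proper subgroups, so some $\sigma\in\Gal(A/K)$ is non-trivial on both $F$ and $F'$. Since $A\cap\Q(\mu_{p^n})=\Q$, we may extend $\sigma$ to $A(\mu_{p^n})$ so that it fixes $\mu_{p^n}$.

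The extension $K(p^{1/p})/K$ has degree $p$. It therefore does not contain $\mu_p$, and so it is not normal. Hence $p^{1/p}$ does not lie in the abelian extension $A(\mu_{p^n})$ of $K$, and $\sigma$ extends to an automorphism of $A(\mu_{p^n},p^{1/p})$ which moves $p^{1/p}$. Every unramified prime $\ell$ with Frobenius conjugate to this automorphism has the required properties, and Chebotarev's theorem provides infinitely many.
\end{proof}

\section{Derived elliptic units and $\sL$-invariants}

\subsection{The valuation of the derived unit}
From now on $\lambda$ denotes $\lambda_\pb$, or its reduction modulo $p^n$. In view of \eqref{E:norm1}, for each $n\geq1$ we may choose $x_n\in F^\times$ representing the class $D_\lambda u_n$ modulo $p^n$-th powers. The next proposition is the key step. Its first formula is the $\chi$-part of the valuation formula of \cite{Bl} and \cite{BuH}.

\begin{prop}\label{P:val}
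We have
\[\lim_{n\to\infty}\ord_\pb^\chi x_n=-h\log_\pb^\chi e,\qquad\lim_{n\to\infty}\log_\pb^\chi x_n=h\sL(\one)\log_\pb^\chi e.\]
\end{prop}

\begin{proof}
Fix $n$, and choose $\ell$ prime to $\fa\fg$ as in Lemma \ref{L:ell}. Put
\[M=K(\fg\pb^n\ell),\quad M'=K(\fg\ell),\quad u=u_{\fg\pb^n\ell},\quad u'=u_{\fg\ell},\quad P=(1-\Fr_\fl)(1-\Fr_{\overline\fl}).\]
By (U2),
\[\rN_{M/M_n}u=u_n^P,\qquad\rN_{M/M'}u=(u')^{1-\Fr_\pb},\qquad\rN_{M'/F}u'=e^P.\]
The first relation and \eqref{E:norm1} show that $\rN_{M/F}u=1$ and that $D_\lambda u=x_n^P$.

The group $(\Z/\ell\Z)^\times\otimes\Z/p^n\Z$ is cyclic of order $p^n$ and is generated by $p$. The action on $\mu_\ell\subset M'$ therefore gives a homomorphism $\eta\colon\Gal(M'/K)\to\Z/p^n\Z$ with $\eta(\Fr_\pb)=1$. It is unramified at $\pb$, so $\eta([x])=\ord_\pb x$ modulo $p^n$ for all $x\in F^\times$. Since $\Fr_\pb\in\Gal(M'/F)$, we have
\[(1-\Fr_\pb)\sum_\tau\eta(\tau)\tau=\sum_\tau\bigl(\eta(\tau)-\eta(\tau\Fr_\pb^{-1})\bigr)\tau=\sum_\tau\tau\]
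in $(\Z/p^n\Z)[\Gal(M'/F)]$. The second and third norm relations now give $D_\eta u=e^P$.

Apply Corollary \ref{C:skew} to the conjugates of $u$. Using \eqref{E:lambda} and the fact that $e$ is a unit, we get
\[h\log_\pb(\delta e^P)+\ord_\pb(\delta x_n^P)\equiv0\pmod{p^n}\qquad\text{for all }\delta\in G.\]
Multiplying by $\chi^{-1}(\delta)$ and summing over $\delta$ yields
\[(1-\chi(\fl))(1-\chi(\overline\fl))\bigl(h\log_\pb^\chi e+\ord_\pb^\chi x_n\bigr)\in p^n\cW.\]
Both $\chi(\fl)$ and $\chi(\overline\fl)$ are non-trivial $|G|$-th roots of unity, so each of the first two factors divides $|G|$. As $|G|$ is independent of $n$, the first limit follows.

Lemma \ref{L:90}, applied to the conjugates of $u_n$, gives $\lambda([\delta x_n])\equiv0\pmod{p^n}$ for all $\delta\in G$. By \eqref{E:lambda}, $\log_\pb^\chi x_n+\sL(\one)\ord_\pb^\chi x_n$ tends to $0$, and the second limit follows from the first.
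\end{proof}

\subsection{The $\sL$-invariant}

\begin{cor}\label{C:log}
We have $\displaystyle\lim_{n\to\infty}\log_\fp^\chi x_n=h\bigl(\sL(\one)-\sL(\chi)\bigr)\log_\fp^\chi e$.
\end{cor}

\begin{proof}
The linear form $\log_\pb+\sL(\chi)\ord_\pb$ on the plane $U$ is non-zero on $U_0$, and it kills $u_\chi$ by \eqref{E:Linv}. Since $\log_\fp$ also kills $u_\chi$, there is $B\in\C_p$ with $\log_\fp=B(\log_\pb+\sL(\chi)\ord_\pb)$ on $U$. For $x\in\cO_{F,\pb}^\times$, the element $\sum_\delta\delta x\otimes\chi^{-1}(\delta)$ lies in $U$. Hence the homomorphism
\[\Phi=\log_\fp^\chi-B\bigl(\log_\pb^\chi+\sL(\chi)\ord_\pb^\chi\bigr)\colon F^\times\to\C_p\]
vanishes on $\cO_{F,\pb}^\times$. Moreover its image is bounded.

Since $\lambda$ is unramified outside $\pb$, Lemma \ref{L:90} shows that the valuations of $x_n$ away from $\pb$ are divisible by $p^n$. If $h_F$ is the class number of $F$, then $x_n^{h_F}$ is a $\pb$-unit times $y_n^{p^n}$ for some $y_n\in F^\times$. Therefore $h_F\Phi(x_n)=p^n\Phi(y_n)$ tends to $0$, and Proposition \ref{P:val} gives
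\[\lim_{n\to\infty}\log_\fp^\chi x_n=h\bigl(\sL(\one)-\sL(\chi)\bigr)\cdot B\log_\pb^\chi e.\]
Finally, $B\log_\pb^\chi e=\log_\fp^\chi e$, because $e$ is a unit and $\Phi(e)=0$.
\end{proof}

\subsection{Proof of Theorem A}
It remains to compute $\partial_t\cL(0,0)$. As $M_n$ is unramified at $\fp$, we have $\log_\fp(M_n^\times)\subset\cW$. By (U2), there is thus a $\cW$-valued measure $\nu$ on $\varprojlim G_n$ which gives mass $\log_\fp\sigma u_n$ to the fibre over $\sigma\in G_n$, for all $n\geq1$. We claim that
\begin{equation}\label{E:measure}C(\chi\rho)L_{p,\ff\pb^\infty}(\chi\rho)=E(\chi\rho)\int(\chi\rho)^{-1}\,d\nu\end{equation}
for every continuous character $\rho$ of $\Gamma=\Gal(K^{\rm ab}/K)/\ker\lambda\simeq\Z_p$. Indeed, both sides are values at $\rho$ of elements of $\cW[[\Gamma]][1/p]$. By \eqref{E:KLF} and (K2), they agree whenever $\rho$ has finite order and $\chi\rho\neq\one$. The claim follows by Weierstrass preparation.

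Take $\rho=\exp(t\lambda)$ in \eqref{E:measure}. Since $\cL(0,0)=0$ and $E(\chi)\neq0$, the integral vanishes at $t=0$. Differentiating at $t=0$, we obtain
\begin{equation}\label{E:diff}C(\chi)\,\partial_t\cL(0,0)=-E(\chi)\int\chi^{-1}\lambda\,d\nu.\end{equation}
Modulo $p^n$, the integrand factors through $G_n$. Lift each $\delta\in G$ to $\tilde\delta\in G_n$. Then, modulo $p^n\cW$,
\[\int\chi^{-1}\lambda\,d\nu\equiv\sum_{\delta\in G}\chi^{-1}(\delta)\sum_{\tau\in\Gal(M_n/F)}\bigl(\lambda(\tilde\delta)+\lambda(\tau)\bigr)\log_\fp(\tilde\delta\tau u_n)\equiv\log_\fp^\chi x_n.\]
Here the terms with $\lambda(\tilde\delta)$ sum to zero by \eqref{E:norm1}, and the remaining terms give $\log_\fp^\chi x_n$ by the definition of $x_n$. Let $n\to\infty$. Then \eqref{E:diff}, Corollary \ref{C:log} and \eqref{E:KLF0} give
\begin{equation}\label{E:dt}\partial_t\cL(0,0)=h\bigl(\sL(\chi)-\sL(\one)\bigr)\cdot L_{p,\ff}(\chi).\end{equation}
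Substituting \eqref{E:ds} and \eqref{E:dt} in \eqref{E:sum}, we find $L_p'(0,\chi)=\sL(\chi)\cdot L_{p,\ff}(\chi)$. This is \eqref{E:goal}, and Theorem A is proved.\qed

\begin{Remark}
Formulas \eqref{E:ds} and \eqref{E:dt} determine the derivative in every direction. In the anticyclotomic direction they give
\[h^{-1}(\partial_s-\partial_t)\cL(0,0)=\bigl(2\sL(\one)-\sL(\chi)\bigr)L_{p,\ff}(\chi),\]
which is the formula obtained by CM congruences in \cite[Theorem 4.4]{CH}.
\end{Remark}

\begin{thebibliography}{DDP11}

\bibitem[BeH22]{BeH} A. Betina and M.-L. Hsieh, \emph{CM congruence and trivial zeros of the Katz $p$-adic $L$-functions for CM fields}, arXiv:2202.07286.

\bibitem[Ble04]{Bl} W. Bley, \emph{Wild Euler systems of elliptic units and the equivariant Tamagawa number conjecture}, J. Reine Angew. Math. \textbf{577} (2004), 117--146.

\bibitem[BlH18]{BlH} W. Bley and M. Hofer, \emph{Construction of elliptic $\fp$-units}, arXiv:1806.02244.

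\bibitem[Bru67]{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.

\bibitem[BuH23]{BuH} D. Bullach and M. Hofer, \emph{The equivariant Tamagawa number conjecture for abelian extensions of imaginary quadratic fields}, Doc. Math. \textbf{28} (2023), 369--418.

\bibitem[B\"uy09]{Bu} K. B\"uy\"ukboduk, \emph{Height pairings, exceptional zeros and Rubin's formula: the multiplicative group}, arXiv:0905.4382.

\bibitem[BS19]{BS} K. B\"uy\"ukboduk and R. Sakamoto, \emph{On the non-critical exceptional zeros of Katz $p$-adic $L$-functions for CM fields}, arXiv:1904.01644.

\bibitem[CH22]{CH} M. Chida and M.-L. Hsieh, \emph{The derivative formula of $p$-adic $L$-functions for imaginary quadratic fields at trivial zeros}, arXiv:2205.14711.

\bibitem[DDP11]{DDP} S. Dasgupta, H. Darmon and R. Pollack, \emph{Hilbert modular forms and the Gross--Stark conjecture}, Ann. of Math. (2) \textbf{174} (2011), 439--484.

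\bibitem[dS87]{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Mathematics, vol.~3, Academic Press, 1987.

\bibitem[GS93]{GS} R. Greenberg and G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. \textbf{111} (1993), 407--447.

\bibitem[Rub00]{Ru} K. Rubin, \emph{Euler systems}, Annals of Mathematics Studies, vol.~147, Princeton University Press, 2000.

\bibitem[Sol92]{So} D. Solomon, \emph{On a construction of $p$-units in abelian fields}, Invent. Math. \textbf{109} (1992), 329--350.

\end{thebibliography}
\end{document}
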